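\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Fact}[theorem]{Fact}
\newtheorem{Claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\set}[2]{\{#1 \mid #2\}}
\newcommand{\seq}[2]{\langle #1 \mid #2 \rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\nx}{\mathrm{next}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\pos}[3]{\binom{\omega_2}{\omega_1}\rightarrow\binom{#1}{#2}_{#3}}
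\newcommand{\npos}[3]{\binom{\omega_2}{\omega_1}\nrightarrow\binom{#1}{#2}_{#3}}

\begin{document}

\title[Polarized relations under forcing axioms]{Polarized partition relations for $\omega_2$ and $\omega_1$ under forcing axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which monochromatic rectangles Martin's Maximum guarantees for colorings of $\omega_2\times\omega_1$. Let $\PFA(\omega_1)$ denote the forcing axiom for proper forcings of size $\omega_1$. We show that $\PFA(\omega_1)$ implies the following:

(i) There is a coloring $c:\omega_2\times\omega_1\to\omega_1$ which takes all values on every product of two uncountable sets, and

(ii) There is a coloring $d:\omega_2\times\omega_1\to\omega$ which takes infinitely many values on $A\times B$ whenever $A$ is infinite and $B$ is uncountable.

In particular, the Proper Forcing Axiom refutes both $\pos{\omega_1}{\omega_1}{2}$ and $\pos{\omega}{\omega_1}{\omega}$. It follows that Martin's Maximum decides $\pos{\kappa}{\lambda}{\theta}$ for all cardinals $\kappa,\lambda,\theta$.

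Both colorings are defined from a tower of $\omega_2$ many clubs in $\omega_1$ in which every uncountable subfamily has countable intersection. Items (i) and (ii) continue to hold in all extensions which preserve $\omega_1$ and $\omega_2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The question of how large a monochromatic rectangle can be found in every coloring of $\omega_2\times\omega_1$ goes back to Erd\H{o}s, Hajnal and Rado \cite{EHR}, and the answer depends on the model of set theory (see Section \ref{sec:prelim} for the notation). Prikry \cite{Prikry} showed that $\npos{\omega}{\omega_1}{2}$ is consistent with $\GCH$. Starting with a huge cardinal, Laver \cite{Laver} obtained a model of $\CH$ with a strongly saturated ideal on $\omega_1$ in which $\pos{\omega_1}{\omega_1}{\omega}$ holds. The weaker relation $\pos{\omega}{\omega}{\omega}$ follows from Chang's Conjecture by a result of Todor\v{c}evi\'c \cite{Tod}, and Zhang \cite{Zhang} derived it from an ideal with a weak saturation property.

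In this article we ask what happens under forcing axioms. Martin's Maximum, $\MM$, implies Chang's Conjecture and the saturation of the nonstationary ideal on $\omega_1$, and already Martin's Axiom excludes Prikry's coloring. Standard arguments, which we recall in the proof of Theorem \ref{th:MM}, reduce the problem under $\MM$ to the two relations
\begin{equation}\label{eq:two}
\pos{\omega_1}{\omega_1}{2}\qquad\mbox{and}\qquad\pos{\omega}{\omega_1}{\omega}
\end{equation}
and their strengthenings. Both hold in Laver's model. As far as we know, it has been open whether $\MM$ implies, or is even consistent with, either of them. We show in Theorems \ref{th:c} and \ref{th:d} that both fail, in a strong way, under the forcing axiom for proper forcings of size $\omega_1$. In Theorem \ref{th:MM} we deduce the complete list of the relations $\pos{\kappa}{\lambda}{\theta}$ which hold under $\MM$.

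Our argument is connected with a theorem of Galvin (see \cite{BHM}): under $\CH$, among any $\omega_2$ many clubs in $\omega_1$ there are uncountably many whose intersection is a club. Abraham and Shelah \cite{AS:int} forced a family of $\omega_2$ many clubs in which every uncountable subfamily has finite intersection. The work closest to ours is due to Garti, who derived a failure of Galvin's property from $\PFA$ in \cite{Garti:wd} and studied the club filter and the nonstationary ideal under $\MM$ in \cite{Garti:mm}. In the form known to us, the result of \cite{Garti:wd} concerns subfamilies of size $\omega_2$. We need to control all uncountable subfamilies, and for the second relation in (\ref{eq:two}) also the countably infinite ones.

We construct a tower of clubs $\seq{C_\alpha}{\alpha<\omega_2}$ such that for all $\alpha<\beta$ there is $\rho<\omega_1$ with
\begin{equation}\label{eq:idea}
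C_\alpha\cap C_\beta\cap\rho\mbox{ finite}\qquad\mbox{and}\qquad C_\beta\setminus\rho\sub\Lim(C_\alpha).
\end{equation}
This requirement mentions only pairs, so it passes through limit stages. It implies that uncountably many of the clubs always have arbitrarily long gaps which start at a common point, and these gaps in turn make the forcing for adding the next club proper. The same gaps let us transfer Moore's coloring \cite{Moore} from $\omega_1$ to $\omega_2\times\omega_1$. For the second relation, we also make certain intervals attached to the points of $C_\alpha$ almost avoid a ladder system, and we count the exceptions.

Section \ref{sec:prelim} collects the facts we quote and introduces families with long gaps. In Section \ref{sec:forcing} we define the forcing and build the tower. The main Theorems \ref{th:c}, \ref{th:d} and \ref{th:MM} are proved in Section \ref{sec:main}. Section \ref{sec:open} contains some further consequences and open questions.

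\section{Preliminaries}\label{sec:prelim}

\subsection{Polarized partition relations}

\begin{definition}
Suppose $\kappa,\lambda,\theta$ are cardinals. We write
$$\pos{\kappa}{\lambda}{\theta}$$
if for every $c:\omega_2\times\omega_1\to\theta$ there are $A\sub\omega_2$ of size $\kappa$ and $B\sub\omega_1$ of size $\lambda$ such that $c$ is constant on $A\times B$.
\end{definition}

The relation remains true if any of $\kappa,\lambda,\theta$ is decreased. We will use the following $\ZFC$ theorem.

\begin{Fact}[Moore \cite{Moore}]\label{f:Moore}
There is a function $o:[\omega_1]^2\to\omega_1$ such that for all uncountable $X,Y\sub\omega_1$ and every $\tau<\omega_1$ there are $x\in X$ and $y\in Y$ with $x<y$ and $o(x,y)=\tau$.
\end{Fact}

\subsection{Forcing axioms}

\begin{definition}
$\PFA(\omega_1)$ is the statement that for every proper forcing $\PP$ of size at most $\omega_1$ and every collection of $\omega_1$ many dense subsets of $\PP$, there is a filter on $\PP$ which meets all of them.
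\end{definition}

Clearly $\MM$ implies $\PFA$, and $\PFA$ implies $\PFA(\omega_1)$. The next fact is needed only for Theorem \ref{th:MM} and the remark after it.

\begin{Fact}[Foreman, Magidor and Shelah \cite{FMS}]\label{f:MM}
$\MM$ implies the following:
\begin{enumerate}[(i)]
\item $2^\omega=\omega_2$.
\item $\MA_{\omega_1}$, and hence $\mathfrak p>\omega_1$: if $\omega_1$ many subsets of a countable set have all finite intersections infinite, then some infinite set is contained modulo a finite set in each of them.
\item Chang's Conjecture, $\CC$: for every sufficiently large regular $\chi$ and every $x\in H(\chi)$ there is $N\prec H(\chi)$ such that $x\in N$, $|N\cap\omega_2|=\omega_1$ and $N\cap\omega_1\in\omega_1$.
\end{enumerate}
\end{Fact}

\subsection{Families with long gaps}

By a club we always mean a closed unbounded subset of $\omega_1$. If $E$ is a club, $\Lim(E)$ is the club of all nonzero limit ordinals $\nu<\omega_1$ with $\sup(E\cap\nu)=\nu$, and
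$$\nx_E(\xi)=\min(E\setminus(\xi+1)).$$
For the rest of the article we fix a ladder system: for every nonzero limit $\nu<\omega_1$, $L_\nu$ is a cofinal subset of $\nu$ of order type $\omega$.

\begin{definition}\label{def:gaps}
A family $\seq{F_i}{i\in I}$ of subsets of $\omega_1$ has \emph{long gaps} if for every uncountable $J\sub I$ there is $\xi<\omega_1$ such that for every $\zeta<\omega_1$, the set $\set{i\in J}{F_i\cap[\xi,\zeta)=\emptyset}$ is uncountable.
\end{definition}

This holds vacuously if $I$ is countable. The property is preserved if we replace each $F_i$ by a subset, and also if we join two families with disjoint index sets.

\begin{lemma}\label{lm:ladder}
The ladder system has long gaps.
\end{lemma}

\begin{proof}
Suppose $J$ is a counterexample. Then we can choose $\xi_0<\xi_1<\cdots$ so that for each $n<\omega$, the ladder $L_\nu$ meets $[\xi_n,\xi_{n+1})$ for all but countably many $\nu\in J$. Take $\nu\in J$ greater than $\sup_n\xi_n$ such that $L_\nu$ meets all these intervals. Then $L_\nu$ has an infinite subset which is bounded in $\nu$, a contradiction.
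\end{proof}

The following lemma is the reason why our forcing will be proper.

\begin{lemma}\label{lm:reflect}
Suppose $\vec F=\seq{F_i}{i<\omega_1}$ has long gaps, $h:\omega_1\to\omega_1$, $\chi$ is a sufficiently large regular cardinal, and $M\prec H(\chi)$ is countable with $\vec F,h\in M$. Let $\delta=M\cap\omega_1$ and let $u\sub\omega_1\setminus\delta$ be finite. Then there is $\nu<\delta$ such that
$$[\nu,h(\nu)]\cap\bigcup_{i\in u}F_i=\emptyset.$$
\end{lemma}

\begin{proof}
Let $n=|u|$, and write $F_v=\bigcup_{i\in v}F_i$ for finite $v\sub\omega_1$. Suppose the lemma fails. Then for every $\varepsilon<\delta$, the set $u$ witnesses that
\begin{equation}\label{eq:v}
\begin{gathered}
\mbox{there is $v\sub\omega_1\setminus\varepsilon$ of size $n$ such that}\\
\mbox{$F_v$ meets $[\nu,h(\nu)]$ for every $\nu<\varepsilon$.}
\end{gathered}
\end{equation}
By elementarity, (\ref{eq:v}) holds for every $\varepsilon<\omega_1$. Choose witnesses $v_\varepsilon=\set{v_\varepsilon(k)}{k<n}$. Since $v_\varepsilon\cap\varepsilon=\emptyset$, there is an uncountable $S_0\sub\omega_1$ such that the sets $v_\varepsilon$, $\varepsilon\in S_0$, are pairwise disjoint.

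We define uncountable sets $S_0\supseteq S_1\supseteq\dots\supseteq S_n$ and ordinals $\xi_k$ for $k<n$. Given $S_k$, let $\xi_k$ be provided by Definition \ref{def:gaps} for the uncountable set $\set{v_\varepsilon(k)}{\varepsilon\in S_k}$. Choose by recursion pairwise distinct $\varepsilon_\zeta\in S_k$, for $\zeta<\omega_1$, with $F_{v_{\varepsilon_\zeta}(k)}\cap[\xi_k,\zeta)=\emptyset$, and let $S_{k+1}=\set{\varepsilon_\zeta}{\zeta<\omega_1}$. Then for every $\zeta<\omega_1$,
\begin{equation}\label{eq:almost}
F_{v_\varepsilon(k)}\cap[\xi_k,\zeta)=\emptyset\mbox{ for all but countably many }\varepsilon\in S_{k+1}.
\end{equation}

Fix $\nu<\omega_1$ above all the $\xi_k$. By (\ref{eq:almost}) applied with $\zeta=h(\nu)+1$, there is $\varepsilon\in S_n$ greater than $\nu$ such that $F_{v_\varepsilon}$ is disjoint from $[\nu,h(\nu)]$. This contradicts the choice of $v_\varepsilon$.
\end{proof}

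\section{A tower of thin clubs}\label{sec:forcing}

\subsection{The forcing}

We use a variant of Baumgartner's forcing for adding a club with finite conditions (see \cite{Baum}; we follow the presentation with intervals, cf.\ \cite{AS:club}). Conditions carry finitely many promises, as in the standard forcing against weak club guessing.

In this subsection, $\vec F=\seq{F_i}{i<\omega_1}$ is a family of \emph{countable} subsets of $\omega_1$ with long gaps, and $g:\omega_1\to\omega_1$ satisfies $g(\mu)\ge\mu$ for all $\mu$.

\begin{definition}\label{def:P}
Conditions in $\PP=\PP(\vec F,g)$ are triples $p=(s_p,w_p,u_p)$ such that:
\begin{enumerate}[(i)]
\item $s_p$ and $u_p$ are finite subsets of $\omega_1$,
\item $w_p$ is a finite set of intervals of the form $(\xi,\zeta]$ with $\xi<\zeta<\omega_1$, each of them disjoint from $s_p$.
\end{enumerate}
We set $q\le p$ if $s_p\sub s_q$, $w_p\sub w_q$, $u_p\sub u_q$, and
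\begin{equation}\label{eq:order}
[\mu,g(\mu)]\cap F_i=\emptyset\mbox{ for all }\mu\in s_q\setminus s_p\mbox{ and all }i\in u_p.
\end{equation}
\end{definition}

The relation $\le$ is transitive, and $\PP$ has size $\omega_1$.

\begin{lemma}\label{lm:proper}
$\PP$ is proper.
\end{lemma}

\begin{proof}
Let $M\prec H(\chi)$ be countable with $\vec F,g\in M$, let $\delta=M\cap\omega_1$, and let $p\in\PP\cap M$. Since the sets $F_i$ are countable,
\begin{equation}\label{eq:below}
F_i\sub\delta\mbox{ for every }i<\delta.
\end{equation}
Hence $p^+=(s_p\cup\{\delta\},w_p,u_p)$ is a condition extending $p$. We show that $p^+$ is $(M,\PP)$-generic. Let $D\in M$ be dense open and let $q\le p^+$. We need to find $r\in D\cap M$ compatible with $q$, and we may assume that $q\in D$.

Since $\delta\in s_q$, every interval $(\xi,\zeta]\in w_q$ satisfies either $\zeta<\delta$, in which case it belongs to $M$, or $\xi\ge\delta$. Let
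$$\bar q=(s_q\cap\delta,\;w_q\cap M,\;u_q\cap\delta).$$
Then $\bar q\in\PP\cap M$, and $q\le\bar q$ by (\ref{eq:below}). For every $\nu<\delta$, the condition $q$ witnesses that
\begin{equation}\label{eq:r}
\mbox{there is $r\in D$ with $r\le\bar q$ and $(s_r\setminus s_{\bar q})\cap\nu=\emptyset$.}
\end{equation}
By elementarity, (\ref{eq:r}) holds for every $\nu<\omega_1$, and $M$ contains a sequence of witnesses $\seq{r_\nu}{\nu<\omega_1}$. The function
$$h(\nu)=\max\big(\{\nu\}\cup\set{g(\mu)}{\mu\in s_{r_\nu}}\big)$$
is in $M$ as well. By Lemma \ref{lm:reflect} there is $\nu<\delta$ such that
\begin{equation}\label{eq:nu}
[\nu,h(\nu)]\cap F_i=\emptyset\mbox{ for all }i\in u_q\setminus\delta.
\end{equation}
Let $r=r_\nu\in D\cap M$, and let $t=(s_q\cup s_r,\,w_q\cup w_r,\,u_q\cup u_r)$. We check that $t$ is a common extension of $q$ and $r$.

\begin{itemize}
\item \emph{$t$ is a condition.} An interval in $w_q\setminus w_r$ lies above $\delta$, so it misses $s_r$. A point of $s_q\setminus s_r$ is at least $\delta$, so it lies in no interval from $w_r$.

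\item \emph{$t\le r$.} Every $\mu\in s_t\setminus s_r$ is at least $\delta$, while $F_i\sub\delta$ for $i\in u_r$ by (\ref{eq:below}).

\item \emph{$t\le q$.} Let $\mu\in s_t\setminus s_q$ and $i\in u_q$. Then $\mu\in s_r\setminus s_{\bar q}$. If $i<\delta$, then $[\mu,g(\mu)]$ misses $F_i$ because $r\le\bar q$. If $i\ge\delta$, it misses $F_i$ by (\ref{eq:nu}), because $[\mu,g(\mu)]\sub[\nu,h(\nu)]$.
\end{itemize}
Thus $r$ is compatible with $q$.
\end{proof}

\begin{lemma}\label{lm:club}
Assume $\PFA(\omega_1)$. There is a club $C$ such that for every $i<\omega_1$, the set $\set{\mu\in C}{[\mu,g(\mu)]\cap F_i\neq\emptyset}$ is finite.
\end{lemma}

\begin{proof}
The following sets are dense in $\PP$:
\begin{enumerate}[(a)]
\item For $i<\omega_1$, the set of all $p$ with $i\in u_p$.
\item For $\xi<\omega_1$, the set of all $p$ with $s_p\not\sub\xi$. Indeed, we can add to $s_p$ any ordinal which lies above the intervals in $w_p$ and above the countable sets $F_i$, $i\in u_p$.
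\item For a nonzero limit $\nu<\omega_1$, the set of all $p$ with $\nu\in s_p\cup\bigcup w_p$. Indeed, if $\nu\notin s_p$, we can add $(\xi,\nu]$ to $w_p$ for a large enough $\xi<\nu$.
\end{enumerate}
By Lemma \ref{lm:proper} there is a filter $G$ which meets all these sets. Let $C=\bigcup_{p\in G}s_p$. By (b), $C$ is unbounded. Since $G$ is a filter, $C$ misses every interval in $w_p$ for $p\in G$. So by (c), a limit ordinal outside $C$ is not a limit point of $C$, and $C$ is closed. Finally, given $i$, choose $p\in G$ with $i\in u_p$. By (\ref{eq:order}), every $\mu\in C$ such that $[\mu,g(\mu)]$ meets $F_i$ belongs to the finite set $s_p$.
\end{proof}

\subsection{Obtaining the tower}

\begin{definition}\label{def:tower}
Suppose $\seq{(C_\alpha,E_\alpha)}{\alpha<\gamma}$ is a sequence of pairs of clubs, and let
$$D_\alpha=\bigcup_{\mu\in C_\alpha}[\mu,\nx_{E_\alpha}(\mu)].$$
We call the sequence a \emph{thin tower} of length $\gamma$ if the following hold:
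\begin{enumerate}
\item[(T1)] $C_\alpha\sub\Lim(E_\alpha)$ for every $\alpha<\gamma$.
\item[(T2)] For all $\alpha<\beta<\gamma$ there is $\rho(\alpha,\beta)<\omega_1$ such that
$$C_\alpha\cap C_\beta\cap\rho(\alpha,\beta)\mbox{ is finite}\quad\mbox{and}\quad E_\beta\setminus\rho(\alpha,\beta)\sub C_\alpha.$$
\item[(T3)] $L_\nu\cap D_\alpha$ is finite for every $\alpha<\gamma$ and every $\nu\in C_\alpha$.
\end{enumerate}
\end{definition}

The next lemma is proved in $\ZFC$. We will use it both to continue the construction and to analyze the finished tower.

\begin{lemma}\label{lm:unbounded}
Suppose $\seq{(C_\alpha,E_\alpha)}{\alpha<\gamma}$ is a thin tower and $A\sub\gamma$ is uncountable. Then there is $\xi<\omega_1$ such that
$$\set{\nx_{C_\alpha}(\xi)}{\alpha\in A}\mbox{ is unbounded in }\omega_1.$$
Consequently, $\bigcap_{\alpha\in A}C_\alpha$ is countable, and $\seq{C_\alpha}{\alpha<\gamma}$ has long gaps.
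\end{lemma}

\begin{proof}
Suppose that $b(\xi)=\sup\set{\nx_{C_\alpha}(\xi)}{\alpha\in A}$ is countable for every $\xi<\omega_1$. A nonzero limit ordinal closed under $b$ is a limit point of every $C_\alpha$, $\alpha\in A$. So $\bigcap_{\alpha\in A}C_\alpha$ contains a club, and we can fix $\delta<\omega_1$ such that $\delta\cap\bigcap_{\alpha\in A}C_\alpha$ is infinite.

Let $\alpha<\beta$ be in $A$. The first half of (T2) gives $\rho(\alpha,\beta)<\delta$. The second half of (T2), together with (T1), then gives
$$\nx_{C_\alpha}(\delta)\le\nx_{E_\beta}(\delta)<\nx_{C_\beta}(\delta).$$
Thus $\alpha\mapsto\nx_{C_\alpha}(\delta)$ is an injection from $A$ into the countable ordinal $b(\delta)+1$, a contradiction.

Now let $\xi$ be as in the lemma. For every $\zeta<\omega_1$ there are uncountably many $\alpha\in A$ with $\nx_{C_\alpha}(\xi)\ge\zeta$, that is, with $C_\alpha\cap[\xi+1,\zeta)=\emptyset$. This gives long gaps, and also $\bigcap_{\alpha\in A}C_\alpha\sub\xi+1$.
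\end{proof}

\begin{theorem}\label{th:tower}
$\PFA(\omega_1)$ implies that there is a thin tower of length $\omega_2$. In particular, there is a sequence of $\omega_2$ many clubs such that the intersection of any uncountably many of them is countable.
\end{theorem}

\begin{proof}
We proceed by recursion. A sequence of limit length is a thin tower whenever all its proper initial segments are. So it suffices to extend a given thin tower $\seq{(C_\alpha,E_\alpha)}{\alpha<\beta}$, with $\beta<\omega_2$, by one more pair.

Fix an injection $e:\beta\to\omega_1$, set $\rho(\alpha,\beta)=e(\alpha)+1$, and let $E_\beta$ be the diagonal intersection
$$E_\beta=\set{\xi<\omega_1}{\xi\in C_\alpha\mbox{ for all $\alpha<\beta$ with }e(\alpha)<\xi}.$$
Then $E_\beta$ is a club, and $E_\beta\setminus\rho(\alpha,\beta)\sub C_\alpha$ for every $\alpha<\beta$.

Let $\vec F$ be the family consisting of the sets $C_\alpha\cap\rho(\alpha,\beta)$, $\alpha<\beta$, and of all the ladders $L_\nu$. Its members are countable, its index set has size $\omega_1$, and it has long gaps by Lemmas \ref{lm:unbounded} and \ref{lm:ladder}. Re-index it by $\omega_1$, let $C$ be the club given by Lemma \ref{lm:club} for $\vec F$ and $g=\nx_{E_\beta}$, and set
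$$C_\beta=C\cap\Lim(E_\beta).$$

Property (T1) is clear. For (T2), note that if $\mu\in C_\alpha\cap C_\beta\cap\rho(\alpha,\beta)$, then $\mu\in C$ and $[\mu,g(\mu)]$ meets $C_\alpha\cap\rho(\alpha,\beta)$. There are only finitely many such $\mu$.

For (T3), let $\nu\in C_\beta$. Only finitely many of the intervals $[\mu,g(\mu)]$, $\mu\in C_\beta$, meet $L_\nu$. For each of them we have $\mu<\nu$, and hence $g(\mu)<\nu$ because $\nu\in\Lim(E_\beta)$. So each of them contains only finitely many points of $L_\nu$, and $L_\nu\cap D_\beta$ is finite.
\end{proof}

\section{Forcing axioms and polarized partition relations}\label{sec:main}

By Theorem \ref{th:tower}, the hypothesis of the next two theorems follows from $\PFA(\omega_1)$. We begin with rectangles whose sides are both uncountable.

\begin{theorem}\label{th:c}
Suppose there is a thin tower of length $\omega_2$. Then there is $c:\omega_2\times\omega_1\to\omega_1$ such that $c[A\times B]=\omega_1$ for all uncountable $A\sub\omega_2$ and $B\sub\omega_1$. In particular,
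$$\npos{\omega_1}{\omega_1}{2}.$$
\end{theorem}

\begin{proof}
Let $\seq{(C_\alpha,E_\alpha)}{\alpha<\omega_2}$ be a thin tower and let $o$ be as in Fact \ref{f:Moore}. Define
$$c(\alpha,\eta)=o(\eta,\nx_{C_\alpha}(\eta)).$$
Let $A$ and $B$ be uncountable and let $\tau<\omega_1$. By Lemma \ref{lm:unbounded} there is $\xi$ such that $Y=\set{\nx_{C_\alpha}(\xi)}{\alpha\in A}$ is uncountable. Applying Fact \ref{f:Moore} to $B\setminus\xi$ and $Y$, we obtain $\eta\in B$ and $\alpha\in A$ with
$$\xi\le\eta<\nx_{C_\alpha}(\xi)\qquad\mbox{and}\qquad o(\eta,\nx_{C_\alpha}(\xi))=\tau.$$
The inequalities imply $\nx_{C_\alpha}(\eta)=\nx_{C_\alpha}(\xi)$, so $c(\alpha,\eta)=\tau$.

For the last assertion, identify all nonzero colors.
\end{proof}

We next allow the first side to be countable. This is where we use (T3).

\begin{theorem}\label{th:d}
Suppose there is a thin tower of length $\omega_2$. Then there is $d:\omega_2\times\omega_1\to\omega$ with the following property: for every countably infinite $A\sub\omega_2$ and all but countably many $\eta<\omega_1$, the function $\alpha\mapsto d(\alpha,\eta)$ is finite-to-one on $A$. In particular,
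$$\npos{\omega}{\omega_1}{\omega}.$$
\end{theorem}

\begin{proof}
Let $\seq{(C_\alpha,E_\alpha)}{\alpha<\omega_2}$ be a thin tower. For $\eta\ge\min(C_\alpha)$ let
$$\pi_\alpha(\eta)=\max(C_\alpha\cap(\eta+1))\qquad\mbox{and}\qquad d(\alpha,\eta)=|L_{\pi_\alpha(\eta)}\cap D_\alpha|.$$
The maximum exists since $C_\alpha$ is closed, and $d(\alpha,\eta)$ is finite by (T3). For $\eta<\min(C_\alpha)$ let $d(\alpha,\eta)=0$.

Fix a countably infinite $A\sub\omega_2$. Choose $\xi_0<\xi_1$ in $\bigcap_{\alpha\in A}C_\alpha$ such that $\rho(\alpha,\beta)\le\xi_0$ for all $\alpha<\beta$ in $A$. By (T1) and (T2),
\begin{equation}\label{eq:nested}
C_\beta\setminus\xi_0\sub E_\beta\setminus\xi_0\sub C_\alpha\mbox{ for all $\alpha<\beta$ in $A$.}
\end{equation}
The following claim uses the well-foundedness argument familiar from Shelah's proofs of club guessing \cite{Shelah}.

\begin{Claim}\label{cl:finite}
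For every $\xi$ with $\xi_0\le\xi<\omega_1$:
\begin{enumerate}[(i)]
\item $\set{\pi_\alpha(\xi)}{\alpha\in A}$ is finite.
\item $\set{\alpha\in A}{\xi\notin D_\alpha}$ is finite.
\end{enumerate}
\end{Claim}

\begin{proof}
For (i), note that $\pi_\alpha(\xi)\ge\xi_0$ for all $\alpha\in A$. By (\ref{eq:nested}), the function $\alpha\mapsto\pi_\alpha(\xi)$ is non-increasing on $A$. A non-increasing function from a set of ordinals into the ordinals has finite range.

For (ii), suppose $\alpha<\beta$ are in $A$ and $\xi\notin D_\beta$. Let $\mu=\pi_\beta(\xi)$. Since $\mu\le\xi$ and $\xi\notin[\mu,\nx_{E_\beta}(\mu)]$, we have
$$\xi_0\le\mu<\nx_{E_\beta}(\mu)<\xi.$$
By (\ref{eq:nested}), $\nx_{E_\beta}(\mu)\in C_\alpha$, and therefore $\pi_\alpha(\xi)>\pi_\beta(\xi)$. So the function from (i) is injective on the set in (ii), and this set must be finite.
\end{proof}

Now let $\eta\ge\xi_1$ and $k<\omega$. By Claim \ref{cl:finite}(i), the set $R=\set{\pi_\alpha(\eta)}{\alpha\in A}$ is finite. Its elements are limit ordinals which are at least $\xi_1$, and so greater than $\xi_0$. Hence there is a finite set $Z\sub\omega_1\setminus\xi_0$ with $|L_\nu\cap Z|>k$ for every $\nu\in R$. By Claim \ref{cl:finite}(ii), all but finitely many $\alpha\in A$ satisfy $Z\sub D_\alpha$, and for these we have
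$$d(\alpha,\eta)\ge|L_{\pi_\alpha(\eta)}\cap Z|>k.$$
Thus $\alpha\mapsto d(\alpha,\eta)$ is finite-to-one on $A$ for every $\eta\ge\xi_1$.

Every uncountable $B\sub\omega_1$ contains such an $\eta$, so $d$ takes infinitely many values on $A\times B$.
\end{proof}

We can now give the full picture under $\MM$. What is new in the next theorem comes from Theorems \ref{th:c} and \ref{th:d}. The remaining arguments are standard (compare \cite{Tod} and \cite{Zhang}), and we include them for completeness.

\begin{theorem}\label{th:MM}
Assume $\MM$. Suppose $1\le\kappa\le\omega_2$, $1\le\lambda\le\omega_1$ and $2\le\theta\le\omega$ are cardinals. Then
$$\pos{\kappa}{\lambda}{\theta}$$
holds if and only if one of the following is true:
\begin{enumerate}[(i)]
\item $\kappa$ or $\lambda$ is finite,
\item $\kappa\le\omega_1$ and $\lambda=\omega$,
\item $\kappa=\omega$, $\lambda=\omega_1$ and $\theta$ is finite.
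\end{enumerate}
\end{theorem}

\begin{proof}
We use Fact \ref{f:MM} throughout. For the positive relations, fix a coloring $c:\omega_2\times\omega_1\to\theta$.

Suppose $\lambda$ is finite. For each $\alpha$ there are a set $B_\alpha$ of size $\lambda$ and a color $k_\alpha$ such that $c(\alpha,\eta)=k_\alpha$ for all $\eta\in B_\alpha$. There are only $\omega_1$ many possible pairs $(B_\alpha,k_\alpha)$, so $\omega_2$ many $\alpha$ have the same pair.

Next we treat finite $\kappa$ and case (ii) together. Let $N$ be given by $\CC$ with $c\in N$, and let $\delta=N\cap\omega_1$. There are $k<\theta$ and $A\sub N\cap\omega_2$ of size $\omega_1$ such that $c(\alpha,\delta)=k$ for all $\alpha\in A$. Let $S_\alpha=\set{\eta<\omega_1}{c(\alpha,\eta)=k}$. If $a\sub A$ is finite and nonempty, then $\bigcap_{\alpha\in a}S_\alpha$ belongs to $N$ and contains $\delta$, so it is uncountable. This proves the relation for finite $\kappa$. By elementarity, each of these intersections also has infinitely many elements below $\delta$. Since $\mathfrak p>\omega_1$, there is an infinite $B\sub\delta$ such that $B\setminus S_\alpha$ is finite for all $\alpha\in A$. On an uncountable $A'\sub A$ the set $B\setminus S_\alpha$ has a constant value $z$, and $c$ is constant on $A'\times(B\setminus z)$.

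For (iii), fix a nonprincipal ultrafilter $U$ on $\omega$. For every $\eta<\omega_1$ there is $k_\eta<\theta$ such that $T_\eta=\set{n<\omega}{c(n,\eta)=k_\eta}$ is in $U$. Since $\mathfrak p>\omega_1$, there is an infinite $A\sub\omega$ with $A\setminus T_\eta$ finite for all $\eta$. On an uncountable $B\sub\omega_1$ the pair $(k_\eta,A\setminus T_\eta)$ has a constant value $(k,z)$, and $c$ is constant on $(A\setminus z)\times B$.

By monotonicity, all the other relations fail once we know that
$$\npos{\omega_1}{\omega_1}{2},\qquad\npos{\omega}{\omega_1}{\omega},\qquad\npos{\omega_2}{\omega}{2}.$$
The first two follow from Theorems \ref{th:tower}, \ref{th:c} and \ref{th:d}. For the third, use $2^\omega=\omega_2$ to enumerate the countably infinite subsets of $\omega_1$ as $\seq{b_\xi}{\xi<\omega_2}$. For each $\alpha<\omega_2$, apply $\MA_{\omega_1}$ to the finite partial functions from $\omega_1$ to $2$ to obtain $c_\alpha:\omega_1\to2$ which is nonconstant on $b_\xi$ for every $\xi\le\alpha$. If the coloring $(\alpha,\eta)\mapsto c_\alpha(\eta)$ is constant on $A\times b_\xi$, then $A\sub\xi$, and so $|A|\le\omega_1$.
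\end{proof}

\begin{remark}
The relations with uncountably many colors are decided in $\ZFC$. The coloring $(\alpha,\eta)\mapsto\eta$ refutes those with $\lambda\ge2$. For $\lambda=1$ and $2\le\kappa\le\omega_2$, the relation holds exactly when $\theta\le\omega_1$.
\end{remark}

\begin{remark}
Under $\MM$, Theorems \ref{th:tower} and \ref{th:d} are sharp in the following sense. The proof of Theorem \ref{th:MM}(ii), applied with clubs in place of the sets $S_\alpha$, shows that among any $\omega_2$ many clubs there are uncountably many with infinite intersection. So the countable intersections in Theorem \ref{th:tower} cannot all be finite, as they are in the model of \cite{AS:int}. By Theorem \ref{th:MM}(i), ``finite-to-one'' in Theorem \ref{th:d} cannot be replaced by ``at most $n$-to-one'' for a fixed $n$.
\end{remark}

\section{Open questions and further results}\label{sec:open}

We first record two more consequences of the construction. Conditions (T1)--(T3) are preserved in every outer model with the same $\omega_1$, and Lemma \ref{lm:unbounded} and Theorems \ref{th:c} and \ref{th:d} are theorems of $\ZFC$. So the negative relations are indestructible:

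\begin{corollary}
Suppose $V\sub W$ are transitive models of $\ZFC$ with the same $\omega_1$ and $\omega_2$, and $V$ satisfies $\PFA(\omega_1)$. Then the conclusions of Theorems \ref{th:tower}, \ref{th:c} and \ref{th:d} hold in $W$.
\end{corollary}

For Laver's ideal, any $\omega_2$ many positive sets include $\omega_2$ many all of whose countable intersections are positive. Under $\PFA(\omega_1)$ one cannot always find even a single infinite subfamily with positive intersection:

\begin{corollary}
Assume $\PFA(\omega_1)$, and let $\mathcal I$ be a proper $\sigma$-complete ideal on $\omega_1$ which contains all singletons. Then there are $\omega_2$ many $\mathcal I$-positive sets such that the intersection of any infinitely many of them is countable.
\end{corollary}

\begin{proof}
Let $d$ be as in Theorem \ref{th:d}. For every $\alpha$ there is $k$ such that $\set{\eta}{d(\alpha,\eta)=k}\notin\mathcal I$, and the same $k$ works for $\omega_2$ many $\alpha$. The corresponding sets are as required.
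\end{proof}

\medskip

\textbf{Question 1.} Is $\MA_{\omega_1}$ consistent with either of the relations in (\ref{eq:two})? Our method does not answer this. Every club in a ccc extension contains a ground-model club which depends only on its name, so the conclusion of Galvin's theorem holds in all ccc extensions of models of $\CH$ (cf.\ \cite{Garti:wd}). These extensions have no thin tower of length $\omega_2$.

\medskip

\textbf{Question 2.} In Theorem \ref{th:MM} the required rectangle has the same size for every color. Does $\MM$ also decide all the unbalanced relations for $\omega_2\times\omega_1$, in which the size may depend on the color?

\end{document}
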